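\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\V}{\mathbb V}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\tC}{\widetilde C}
\newcommand{\vl}{{\vec\lambda}}
\newcommand{\vm}{{\vec\mu}}
\newcommand{\sn}{\mathsf n}
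\newcommand{\pa}{\mathsf p}
\newcommand{\sD}{\mathsf D}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[The Chern character of twisted conformal blocks]{A Verlinde formula for the Chern character of twisted conformal blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The twisted Verlinde formula of Deshpande and Mukhopadhyay gives the rank of the bundle of twisted conformal blocks on the stack of admissible $\Gamma$-covers, when the finite group $\Gamma$ preserves a Borel subalgebra. We extend it to a formula for the whole Chern character. The formula holds in the rational Chow ring of each connected component of the compactified stack, for every action of a finite group on a simple Lie algebra, in all genera and at all positive integral levels.

We first show that there is only one system of tautological classes with the required factorization and the required cohomology classes on smooth covers. We then prove that the Chern character is tautological. For this we realize twisted conformal blocks as square-integrable forms on configuration spaces, uniformly up to the boundary, and compare different actions by gauge transformations.
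\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $\g$ be a complex simple Lie algebra and $\ell$ a positive integer. Tsuchiya, Ueno and Yamada \cite{TUY} attached to $n$ weights of level $\ell$ a vector bundle on $\Mbar_{g,n}$, the sheaf of covacua. Its dual is the bundle of conformal blocks of the Wess--Zumino--Witten model, and the Verlinde formula gives its rank. Fakhruddin \cite{Fa} computed its Chern classes in genus zero. Marian, Oprea, Pandharipande, Pixton and Zvonkine \cite{MOPPZ} found its Chern character in the cohomology of $\Mbar_{g,n}$, using Teleman's classification of semisimple field theories \cite{Te}.

The twisted theory, developed by Frenkel--Szczesny \cite{FSz}, Damiolini \cite{Da} and Hong--Kumar \cite{HK1}, starts from a finite group $\Gamma$ and an action $\phi:\Gamma\to\operatorname{Aut}(\g)$. Let $\Mbar^\Gamma_{g,n}$ be the stack of admissible $\Gamma$-covers $\tC\to C$ of stable $n$-pointed curves of genus $g$, with chosen lifts $\tilde p_i$ of the marked points \cite{JKK}. For $\gamma\in\Gamma$, let $P^\ell(\g,\gamma)$ index the irreducible integrable highest weight modules $\Hc_\mu$ of level $\ell$ of the twisted affine Lie algebra $\widehat L(\g,\gamma)$. If $\gamma_i$ is the monodromy at $\tilde p_i$ and $\lambda_i\in P^\ell(\g,\gamma_i)$, the space of twisted covacua is
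\[
\Hc_\vl\big/\g[\tC\setminus\Gamma\tilde{\mathbf p}]^\Gamma\,\Hc_\vl,\qquad \Hc_\vl=\Hc_{\lambda_1}\otimes\dots\otimes\Hc_{\lambda_n}.
\]
These spaces are the fibres of a vector bundle $\V_{\vl,\Gamma}$ (see Section \ref{sec:blocks}), whose dual $\V^\dagger_{\vl,\Gamma}$ is the bundle of twisted conformal blocks.

Suppose that $\Gamma$ preserves a Borel subalgebra and that the $\tilde p_i$ lie on one connected component of $\tC$, with stabilizer $\Gamma^\circ$. Deshpande and Mukhopadhyay \cite[Theorem 1.2]{DM} proved that
\begin{equation}\label{eq:DM}
\operatorname{rank}\V_{\vl,\Gamma}=\sum_{\mu\in P^\ell(\g,1)^{\Gamma^\circ}}\frac{\mathsf S^{\gamma_1}_{\lambda_1,\mu}\cdots \mathsf S^{\gamma_n}_{\lambda_n,\mu}}{(\mathsf S_{0,\mu})^{n+2g-2}},
\end{equation}
where the $\mathsf S^\gamma$ are explicit crossed S-matrices. Hong and Kumar \cite[Theorem 3.3]{HK2} later showed that, on a smooth cover, any action can be replaced by an action by diagram automorphisms, with new weights. So \eqref{eq:DM} determines the rank in all cases. The rank is the degree zero term of the Chern character, and the computation of the Chern classes is left in \cite[\S8]{DM} for future work.

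\begin{question}
Is there a Verlinde formula for the whole Chern character of $\V_{\vl,\Gamma}$, and does it hold modulo rational equivalence?
\end{question}

We answer both parts for every action. Let $S$ be a connected component of $\Mbar^\Gamma_{g,n}$. We assume $n\ge1$, which can be arranged by adding an unramified point of weight $0$. Write $\Lambda$ and $\psi_i$ for the pullbacks from $\Mbar_{g,n}$ of the first Chern classes of the Hodge bundle and of the cotangent lines. Put $c=\ell\dim\g/(\ell+h^\vee)$, and let $\Delta_\mu\in\Q$ be the lowest eigenvalue of the twisted Sugawara operator $L_0$ on $\Hc_\mu$.

Let $\iota_k:S^{[k]}\to S$ be the smooth stack of covers together with $k$ distinct ordered nodes of $C$. Denote by $\psi_j',\psi_j''$ the cotangent classes of the branches of $C$ at the $j$th node. Choose a branch of $\tC$ above this node, and let $N_j$ be the order of its monodromy. Given weights $\mu_1,\dots,\mu_k$ for these monodromies, normalize the cover at the $k$ nodes, and put $\mu_j$ on the chosen branch and the dual weight $\mu_j^*$ on the opposite one. Let $r(\vl,\vm)$ be the dimension of the resulting space of covacua. It is a product of twisted Verlinde numbers.

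\begin{theorem}\label{thm:main}
For every finite group $\Gamma$, every action of $\Gamma$ on $\g$, every level $\ell\geq1$ and all weights $\vl$, the following equality holds in $\CH^*(S)\otimes\Q$:
\begin{equation}\label{eq:main}
\ch\V_{\vl,\Gamma}=\exp\Big(\frac c2\Lambda+\sum_{i=1}^n\Delta_{\lambda_i}\psi_i\Big)\sum_{k\ge0}\frac1{k!}\,\iota_{k*}\Bigg(\sum_{\vm}r(\vl,\vm)\prod_{j=1}^kN_j\frac{1-e^{\Delta_{\mu_j}(\psi_j'+\psi_j'')}}{\psi_j'+\psi_j''}\Bigg).
\end{equation}
\end{theorem}

\begin{remark}
The inner sum does not depend on the choice of branches. The ranks are the coefficients of \eqref{eq:main}, and we do not reprove \eqref{eq:DM}. All Chow groups below have rational coefficients, and we say nothing about torsion.
\end{remark}

\begin{remark}
For trivial $\Gamma$, the right side is the expression of \cite{MOPPZ}. Teleman's theorem concerns the cohomology of $\Mbar_{g,n}$ (compare \cite[Question 9]{Pa}), and we do not use it. The main difficulty in Theorem \ref{thm:main} is that a flat connection gives no direct control of Chern classes in the Chow ring. This arises already for $c_1$, since $S$ can have a Picard variety of positive dimension.
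\end{remark}

The paper has three parts.

\medskip\noindent{\bf Part I.} {\it A uniqueness theorem.} We define a tautological ring $R(S)\subset\CH^*(S)$ and characterize the right side of \eqref{eq:main} among systems of tautological classes (Theorem \ref{thm:unique}). The proof adapts Teleman's device of attaching a curve of large genus \cite{Te}, with Faber's intersection numbers in place of stable cohomology. This reduces Theorem \ref{thm:main} to the following.

\begin{theorem}\label{thm:taut}
The class $\ch\V_{\vl,\Gamma}$ lies in $R(S)$.
\end{theorem}

\noindent{\bf Part II.} {\it Conformal blocks as forms.} For diagram automorphisms, we describe a conformal block by its correlation functions of simple root currents. This functional model is due to Feigin and Stoyanovsky \cite{FS}. We characterize these functions by square-integrability, an idea used in genus zero by Ramadas \cite{Ra} and Belkale--Mukhopadhyay \cite{BM}. They work with the parameter $\ell+h^\vee$. We use $\ell+\epsilon$ and twist by a very positive line bundle, so that Nadel's vanishing theorem applies over all of $S$. Sewing then identifies the direct image with a simple modification of $\V^\dagger_{\vl,\Gamma}$ along the boundary (Theorem \ref{thm:model}).

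\medskip\noindent{\bf Part III.} {\it Arbitrary actions.} We show that the gauge transformations of \cite{HK2} respect the connections up to an algebraic scalar factor. This transports Theorem \ref{thm:taut} from diagram automorphisms to all actions.

\part*{Part I: Tautological classes and a uniqueness theorem}

\section{Tautological classes on stacks of covers}

\subsection{The tautological ring}
A \emph{component} is a connected component $S$ of some $\Mbar^\Gamma_{g,n}$ with $n\ge1$. It is a smooth proper Deligne--Mumford stack, quasi-finite over $\Mbar_{g,n}$ \cite{JKK}. Let $S^\circ$ be the locus of smooth covers. The boundary $\partial S$ has normal crossings, with one branch for each node $e$ of $C$. Above $e$ the universal cover has an equation $t't''=\tau_e$. The branch is $\tau_e=0$, and its normal line has class
\[
x_e=-(\psi_e'+\psi_e'')/N_e .
\]

A \emph{gluing map} $\xi:\prod_vS_v\to S$ relabels marked points, moves their lifts by elements of $\Gamma$, and glues some pairs of lifts with inverse monodromies. Each connected component of $S^{[k]}$ has a finite \'etale cover by the source of a gluing map. We let $R(S)$ be the span of the \emph{generators} $\xi_*(P)$, where $P$ is a monomial in the $\kappa$ and $\psi$ classes of the factors, pulled back from the moduli of the base curves.

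As for curves \cite[Appendix A]{GP}, the excess intersection formula shows that $R(S)$ is a graded ring, compatible with pullback and pushforward by gluing maps. It contains the pullbacks of the tautological classes of $\Mbar_{g,n}$. It also contains the Chern classes of $S$, because the logarithmic tangent bundle is such a pullback. The map forgetting an unramified point is the universal cover, which is finite over the universal base curve. So pushforward along this map preserves tautological classes too.

\subsection{Monomial subsheaves}
Let $Y$ be a smooth Deligne--Mumford stack with a normal crossing divisor $\partial$, and let $\iota_k:Y^{[k]}\to Y$ parametrize points with $k$ ordered branches. Let $V$ be a vector bundle such that $\iota_1^*V$ has, \'etale locally, a given decomposition $\bigoplus V_\mu$, well defined up to the order of the summands. We need two cases: $V=\Oc_Y$ with one summand, and conformal blocks with their factorization.

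\begin{definition}
A coherent subsheaf $E\subset V(*\partial)$ is \emph{monomial} if the following holds at every point, with branches $\tau_e=0$. The completion of $V$ is a direct sum of free modules $\widehat V_\vm$, with $\vm=(\mu_e)$, inducing the given decomposition on each branch, and
\[
\widehat E=\bigoplus_\vm\Ic_\vm\widehat V_\vm .
\]
Here the $\Ic_\vm$ are nonzero fractional ideals generated by monomials in the $\tau_e$, taken from a finite list.
\end{definition}

In this situation $\iota_k^*V$ is locally a sum of bundles $V_{\mu_1,\dots,\mu_k}$.

\begin{lemma}\label{lem:dev}
Let $E$ be monomial and $b\gg0$. Then $V\subset E(b\partial)$, and the quotient has a canonical finite filtration whose graded pieces are sums of sheaves $(\iota_{k*}Q)^{\mathfrak S_k}$ with $k\ge1$. Each $Q$ is locally a sum of bundles $V_{\mu_1,\dots,\mu_k}$ twisted by monomials in the normal lines.
\end{lemma}

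\begin{proof}
Choose $b$ so that the ideals $\Ic_\vm$ of $E(b\partial)$ are generated by monomials with nonpositive exponents. Let $P_j\subset\Oc(*\partial)$ be generated by the $\tau^{-a}$ with $a\ge0$ and $\sum a_e\le j$. Then
\[
P_jV/P_{j-1}V=\bigoplus_{\sum a_e=j}\tau^{-a}\,V\big|_{\{\tau_e=0\text{ whenever }a_e>0\}} .
\]
Globally this is the sum over $k$ of the invariant direct images of $\iota_k^*V$ tensored with the monomials of degree $j$ that involve all $k$ normal lines. Whether a monomial lies in $\Ic_\vm$ depends only on its negative exponents. Hence the induced graded piece of $E(b\partial)$ meets the summand indexed by $a$ in the sum of those $\widehat V_\vm$ with $\tau^{-a}\in\Ic_\vm$, and it is the sum of these intersections. So it comes from subbundles $Q$ on the $Y^{[k]}$. Where exactly $k$ branches meet, $Q$ has the stated form. Being a subbundle, it has that form everywhere.
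\end{proof}

\subsection{Direct images from configuration spaces}\label{ss:X}
Let $\pi:X\to S$ be the stack of covers with $m$ further unramified marked points and lifts $z_1,\dots,z_m$. It is an iterated universal cover, so $\pi$ is representable and projective. The group $\Gamma\wr\mathfrak S_m$ acts on $X$ over $S$.

\begin{proposition}\label{prop:push}
Let $G\subset\Gamma\wr\mathfrak S_m$ be a subgroup, $\Jc\subset\Oc_X(*\partial X)$ an invariant monomial subsheaf, and $L$ an equivariant line bundle with tautological first Chern class. Then $\ch\big(R\pi_*(\Jc\otimes L)\big)^G\in R(S)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:dev}, after changing $L$, we may replace $\Jc\otimes L$ by a bundle $Q\otimes L$ on $Z=X^{[k]}/\mathfrak S_k$, with $k\ge0$. Here $Q$ is locally a sum of monomials in the normal lines, permuted by $G$. We compute invariants by averaging the traces of the elements $w\in G$, with complex coefficients. Apply the Lefschetz and Riemann--Roch formulas \cite{Th,EG} to $Z\to S$. Up to the factor $\operatorname{td}(S)^{-1}$, the Chern character of the trace of $w$ is a sum over the connected components $Y$ of $Z^w$. Each term is the direct image of a characteristic class of the eigenbundles of $w$ on $T_Z|_Y$ and $(Q\otimes L)|_Y$.

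Let $Z_1\times Z_2\to Z$ be the gluing map of the general point of $Y$. Here $Z_2$ parametrizes the rational components contracted by $\pi$, and $Z_1$ the others. A point is fixed exactly when $w$ is undone by an automorphism of the cover that is the identity on the uncontracted components. This is a condition on $Z_2$ alone. So $Y$ has a finite \'etale cover $Z_1\times Y_2$, with $Y_2\subset Z_2$ smooth and closed.

On this cover, $T_Z$ is filtered by three pieces: $T_{Z_1}$ with trivial action, an equivariant bundle from $Y_2$, and a sum of normal lines permuted by $w$. The eigenbundles of a sum of lines permuted by $w$ are isomorphic to sums of these lines. Hence the characteristic class is a sum of products $\alpha_1\boxtimes\alpha_2$ with $\alpha_1$ tautological. The map to $S$ factors through $Z_1$, on which it forgets unramified points and then glues. So the direct image of $\alpha_1\boxtimes\alpha_2$ is $\int_{Y_2}\alpha_2$ times a tautological class.
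\end{proof}

\section{A uniqueness theorem}
Write $r_{S,\vl}$ for the rank of $\V_{\vl,\Gamma}$ on $S$. In this section we use the factorization rule for these numbers (Proposition \ref{prop:basic}) and the equality $\Delta_\mu=\Delta_{\mu^*}$.

\begin{definition}
A \emph{Verlinde system} is a collection of classes $\mathsf C_{S,\vl}\in R(S)$, for all components and weights, with the following properties.
\begin{itemize}
\item[(V1)] For every gluing map, $\xi^*\mathsf C_{S,\vl}=\sum_\vm\boxtimes_v\,\mathsf C_{S_v}$. The glued pairs carry the weights $\mu_e,\mu_e^*$, and weights are transported when lifts are moved.
\item[(V2)] The image of $\mathsf C_{S,\vl}$ in $H^*(S^\circ)$ is $r_{S,\vl}\exp(\frac c2\Lambda+\sum\Delta_{\lambda_i}\psi_i)$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:unique}
The right side of \eqref{eq:main} is the only Verlinde system.
\end{theorem}

\begin{proof}
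\emph{Existence.} Property (V2) is clear, and it suffices to check (V1) for one node. The edge factor in \eqref{eq:main} is $E_\mu(x)=(e^{-N\Delta_\mu x}-1)/x$. In the pullback of the $k$th term, the glued node is either distinct from the $k$ chosen nodes, or is one of them and contributes the excess class $x$. By factorization of ranks, the two cases together give the factor
\[
1+xE_\mu(x)=e^{\Delta_\mu\psi'+\Delta_{\mu^*}\psi''}
\]
for the weight $\mu$ at that node. Since $\Lambda$ is additive under gluing, this is (V1).

\emph{Uniqueness.} Suppose that two systems differ, and let $\sD$ be their difference in the lowest degree $k\ge1$ in which they differ on some component. Then $\sD_S$ vanishes in $H^*(S^\circ)$, and
\begin{equation}\label{eq:prim}
\xi^*\sD_S=\sum_\vm\sum_v\sD_{S_v}\prod_{v'\ne v}r_{S_{v'}} .
\end{equation}
Fix $S$ and $\vl$. Attach to the first marked point a sphere with monodromies $(\gamma_1^{-1},\gamma_1,1)$ whose three lifts lie on one connected component. This lands in a component $S^+$ with one more unramified point. By \eqref{eq:prim}, the class $\sD_{S^+,(\vl,0)}$ pulls back to $\sD_{S,\vl}$. For $g'\gg0$, let
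\[
\xi_0:\Mbar_{g',2}\times S^+\to T
\]
attach a trivial cover of genus $g'$ at the new point. Give the remaining marked point of that cover any untwisted weight $\nu$.

A base curve in $T$ has at most one irreducible component of geometric genus $h\ge g'$. We call it \emph{large}. Its \emph{size} is $3h-3+n'$, where $n'$ is the number of special points on its normalization. The number $n'$ is bounded independently of $g'$. Let $T_j\subset T$ be the open locus with a large component of size at least $j$.

A connected component $Y$ of $T_j\setminus T_{j+1}$ is smooth and closed in $T_j$. Cutting at all nodes on the large component gives a gluing map $\xi_Y:B\times P\to T$, where $B$ parametrizes the large piece. We have $\xi_Y^{-1}(T_j)=B^\circ\times P$, and this is a torsor over $Y$ under a finite group $A$ of relabelings and moves of lifts. By \eqref{eq:prim},
\[
\xi_Y^*\sD_T=\sD'\boxtimes1+1\boxtimes\sD'',\qquad \sD'=0\text{ in }H^*(B^\circ).
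\]

We prove by descending induction on $j$ that $\sD_T$ is a combination of generators supported outside $T_j$. This is trivial for large $j$. Assume it for $j+1$. The generators that meet $T_j$ can be collected into terms $\xi_{Y*}\alpha_Y$, where $\alpha_Y$ is a formal polynomial in the $\kappa$ and $\psi$ classes of $B$ with coefficients in $\CH^*(P)$. After averaging we may take $\alpha_Y$ to be $A$-invariant. On $B^\circ\times P$ we then have
\begin{equation}\label{eq:euler}
|A|\,\alpha_Y\prod_ex_e=\sD'\boxtimes1+1\boxtimes\sD'',
\end{equation}
where $e$ runs over the cut nodes.

Multiply \eqref{eq:euler} by the pullback to $B$ of a test class $\theta$ from Lemma \ref{lem:test}, and push forward to $P$. This is legitimate because $\theta$ annihilates classes supported on $\partial B\times P$. The cohomology class of $\sD'$ is a Gysin image from the normalized boundary \cite[8.2.8]{De}, so $\int\theta\sD'=0$. The test classes separate polynomials of degree at most $k$. Hence $|A|\alpha_Y\prod x_e=\sD''$ as \emph{formal} polynomials.

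If no node is cut, then $P$ is a point and $\sD''=0$, so $\alpha_Y=0$. Otherwise the leading term of $\prod x_e$ is a nonzero rational polynomial of positive degree in the $\psi$ classes of $B$. Then again $\alpha_Y=0$, and also $\sD''=0$. This completes the induction.

For $\xi_Y=\xi_0$, the equation $\sD''=0$ reads
\[
\sum_\mu r_{\Mbar_{g',2},(\mu^*,\nu)}\,\sD_{S^+,(\vl,\mu)}=0\quad\text{for all }\nu .
\]
The matrix of ranks is the $g'$th power of $\sum_\lambda\mathsf N_\lambda\mathsf N_\lambda^t$, where the $\mathsf N_\lambda$ are the untwisted fusion matrices. It is positive definite, since $\mathsf N_0$ is the identity. So $\sD_{S^+,(\vl,0)}=0$, and $\sD_{S,\vl}=0$ for all $S$ and $\vl$. This is a contradiction.
\end{proof}

\part*{Part II: Twisted conformal blocks as square-integrable forms}

\section{The sheaf of twisted conformal blocks}\label{sec:blocks}
In this section the action is arbitrary. We normalize the invariant form so that long roots have squared length $2$. For $\gamma\in\Gamma$ of order $N$, the algebra $\widehat L(\g,\gamma)$ is the central extension of $\g((t))^\gamma$ with cocycle $N^{-1}\operatorname{Res}(dX,Y)$. We write $\Hc_\mu=\bigoplus_{\sn\ge0}\Hc_\mu(\sn)$, where $X\otimes t^j$ lowers the degree by $j$.

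The proofs of factorization and propagation of vacua in \cite{HK1} use an invariant Borel subalgebra. We need these statements in general, so we include an argument. It uses smooth duals, in the manner of Kazhdan and Lusztig (see \cite[Chapter 7]{BaK}).

Let $\tC\to C$ be a cover of a smooth, possibly disconnected curve. Divide its marked points into sets $\mathbf x$ and $\mathbf q$, with $\mathbf x$ meeting every connected component of $C$, and fix weights $\vl$ at $\mathbf x$. Let $\mathfrak A$ be the Lie algebra of equivariant maps to $\g$ with poles over the marked points. Let $\mathfrak A_j$ consist of those that vanish to order $j$ over $\mathbf q$. Put $\mathcal M=\bigcup_j(\Hc_\vl/\mathfrak A_j\Hc_\vl)^*$.

\begin{lemma}\label{lem:PW}
Let $\Vc_\vm$ be the space of conformal blocks with weights $\vl$ at $\mathbf x$ and $\vm$ at $\mathbf q$. The map $\Psi\otimes u\mapsto\Psi(\,\cdot\otimes u)$ is an isomorphism $\bigoplus_\vm\Vc_\vm\otimes\Hc_\vm\to\mathcal M$.
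\end{lemma}

\begin{proof}
The algebra $\mathfrak A$ is dense in the sum of the loop algebras at $\mathbf q$. Let $X\in\mathfrak A$ act on $\mathcal M$ by minus the transpose of its action at $\mathbf x$. By the residue theorem, this extends by continuity to a level $\ell$ action of the affine algebras at $\mathbf q$. By definition, $\operatorname{Hom}(\Hc_\vm,\mathcal M)=\Vc_\vm$.

Each space $\Hc_\vl/\mathfrak A_j\Hc_\vl$ is finite dimensional, by the usual argument. Namely, $\mathfrak A_j$ and the regular loops span a subspace of finite codimension in the loop algebra at $\mathbf x$. A complement can be spanned by conjugates of real root vectors, which act locally nilpotently, and the Poincar\'e--Birkhoff--Witt theorem applies.

Thus every open subalgebra at $\mathbf q$ has finite dimensional invariants in $\mathcal M$. A parahoric subalgebra has a basis of open ideals, so it acts locally finitely. It follows that the Chevalley generators act locally nilpotently. By Lie's theorem, so does the whole positive nilpotent subalgebra. Hence $\mathcal M$ is a direct sum of integrable highest weight modules \cite[Theorem 10.7]{Kac}.
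\end{proof}

\begin{proposition}\label{prop:basic}
The following hold for every action, with $\V=\V_{\vl,\Gamma}$.
\begin{enumerate}
\item[(a)] $\V$ is a vector bundle on $S$. It is unchanged by adding unramified points of weight $0$, and $\xi^*\V\cong\bigoplus_\vm\boxtimes_v\V_{S_v}$ for each gluing map.
\item[(b)] At a point $s$, write the completed local ring as $\Oc_0[[\tau_e]]$, so that the universal family is sewn from the normalization over $\Oc_0$. Let $\Vc_\vm$ be the $\Oc_0$-module of blocks on the normalization with weights $\vl$ and $\mu_e,\mu_e^*$. The sewing map
\[
\Psi\mapsto\widehat\Psi=\Psi\Big(\cdot\otimes\bigotimes_e\sum_{\sn\ge0}\tau_e^{\sn}\operatorname{id}_{\Hc_{\mu_e}(\sn)}\Big)
\]
identifies $\bigoplus_\vm\Vc_\vm[[\tau_e]]$ with the completion of $\V^\dagger$.
\item[(c)] On $S^\circ$, the Sugawara operators define on $\V$ an action of the Atiyah algebra of the $\Q$-line bundle $\frac c2\Lambda+\sum\Delta_{\lambda_i}\psi_i$. The resulting flat projective connection on $\V^\dagger$ has no poles in a frame made of sections $\prod_e\tau_e^{N_e\Delta_{\mu_e}}\widehat\Psi$.
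\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:PW} to the normalization of a nodal cover, with the branches of the nodes in $\mathbf q$. A block on the nodal cover is a vector of $\mathcal M$ killed by the regular loops that agree on opposite branches. In $\Hc_\mu\otimes\Hc_{\mu'}$ such vectors form a line if $\mu'=\mu^*$, and are zero otherwise. This is factorization. Now add an unramified point to $\mathbf q$. Only the vacuum module has $\g[[t]]$-invariants, and they form a line. This is propagation of vacua.

These are the two statements for which the Borel hypothesis is needed; see \cite[Remark 1.3]{DM}. The connection and its Atiyah algebra come from the Sugawara construction at the marked points \cite[Theorem 1.13]{DM}, and they show that $\V$ is locally free on $S^\circ$. The invariance of the sewing series and its differential equation are identities at a single node, where only a cyclic group acts (\cite[\S8]{HK1}, \cite[\S16]{DM}). By factorization, the sewn blocks specialize to a basis of the dual of the fibre at $s$. So the completion of $\V$ is free by Nakayama's lemma.
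\end{proof}

Propagation of vacua defines the correlation functions $\Psi(X_1(z_1)\cdots X_m(z_m)u)$ of a block, for $X_a\in\g$ \cite{TUY,FSz}. They are rational sections of $\omega_{\tC}^{\boxtimes m}$, equivariant under $\Gamma\wr\mathfrak S_m$. Their expansions along diagonals are given by the vacuum module. At a marked point they are expanded by letting $X(t)=N\sum_j(X^{(j)}\otimes t^j)t^{-j}\,dt/t$ act on $u$, where $X^{(j)}$ is the appropriate eigencomponent of $X$.

\section{A vanishing theorem}\label{sec:van}
In Sections \ref{sec:van}--\ref{sec:nodal} we assume that the covers in $S$ are connected and that $\Gamma$ acts by diagram automorphisms. Thus $\Gamma$ permutes the Chevalley generators $e_i$ of $\n$. We identify the Cartan subalgebra $\h$ with its dual. Let $\omega$ be the logarithmic dualizing sheaf of $C$, of degree $\chi=2g-2+n$. Fix rational numbers $\epsilon>0$ and $\delta\ge0$, and put $\ell'=\ell+\epsilon$.

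\subsection{The sheaf of forms}
We work either over $S$, with $M$ a power of $\omega$, or over a single smooth cover, with $M$ any line bundle on $C$. Fix $\beta\in\h_\Q^\Gamma$. For each marked point $q$, with monodromy $\gamma$ of order $N$, fix $\nu_q\in\h_\Q^\gamma$ and a rational number $b_q\ge N|\nu_q|^2/2\ell'$. Let $\zeta$ be the $\Gamma$-average of $\beta+\sum\nu_q$.

A \emph{colouring} is a sequence of simple roots $\alpha_{i_1},\dots,\alpha_{i_m}$ whose sum has $\Gamma$-average $\beta$. Let $\pi:X\to S$ be the union of one copy of the stack of Section \ref{ss:X} for each colouring. The group $G=\Gamma\wr\mathfrak S_m$ acts on $X$. A subscript $a$ denotes pullback by $z_a$ from the stabilized curve. The universal cover over $X$ carries the $\h_\Q$-valued divisor class
\[
Z=\sum_{\gamma\in\Gamma}\Big(\sum_a\gamma\alpha_{i_a}[\gamma z_a]+\sum_q\gamma\nu_q[\gamma\tilde q]\Big)-\frac\zeta\chi\,\omega ,
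\]
of degree zero, where $\omega$ is pulled back from the stabilized curve.

At a point of $X$, give the nodes $e$ of the base curve lengths $u_e\ge0$, and define the energy
\[
\mathsf E(u)=\frac1{2\ell'|\Gamma|}\min_J\sum_e\sum_{\tilde e\mapsto e}u_e|J_{\tilde e}|^2 .
\]
Here $J$ runs over the $\h_{\mathbb R}$-valued flows on the dual graph of the cover whose boundary is the multidegree of $Z$. The function $\mathsf E$ is homogeneous, concave and continuous. By convexity it suffices to use equivariant flows.

Call $e$ a \emph{neck} if it lies over a node of the stabilized curve, and a \emph{tail} otherwise. A tail cuts off a set $A$ of the variables and at most one marked point $q$. Put $b_e=b_q$ if there is such a point, and $b_e=\sum_{a\in A}|\alpha_{i_a}|^2/2\ell'$ if there is none. Set
\[
f(u)=\mathsf E(u)-\sum_{\rm tails}b_eu_e+\delta\sum_{\rm necks}u_e .
\]
Let $\Jc$ be the fractional ideal generated by the monomials $\tau^k$ with $\langle k,u\rangle>f(u)$ for all $u\ne0$. Finally put
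\[
\Fc=\omega_{X/S}^{\log}\otimes\Jc\otimes\bigotimes_aM_a .
\]
We let $G$ act on $\Fc$ as on sections of $\bigotimes_a(\omega_{\tC}\otimes M)_a$, with no sign.

The flow on a tail is forced. Translate the $z_a$, $a\in A$, by $\Gamma$ so that they approach each other, or $\tilde q$, and let $\beta_A$ be the sum of their colours. Then $f$ is linear in the length of the tail. The coefficient is, respectively,
\begin{equation}\label{eq:f}
f_0(\beta_A)=\frac{|\beta_A|^2-2(\rho,\beta_A)}{2\ell'},\qquad f_q(\beta_A)=\frac{N}{2\ell'}|\nu_q+\bar\beta_A|^2-b_q,
\end{equation}
where the bar denotes projection to $\h^\gamma$. The \emph{logarithmic order} of a top form along a divisor is its order of vanishing plus one. On a smooth cover, the sections of $\Fc$ are therefore the forms whose logarithmic orders along the collision divisors exceed \eqref{eq:f}.

\begin{proposition}\label{prop:van}
If $\ell'\deg M>(\zeta,\alpha_i)+\chi$ for every simple root $\alpha_i$, then $R^j\pi_*\Fc=0$ for $j>0$.
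\end{proposition}

\begin{proof}
Let $\Theta=-\langle Z,Z\rangle/(2\ell'|\Gamma|)$, where the Deligne pairing is contracted with the invariant form. In an orthogonal basis of $\h_\Q$, this is a positive combination of classes $-\langle Z',Z'\rangle$ with $Z'$ of degree zero. Each of them is pulled back from the Poincar\'e bundle on the diagonal of the Jacobian. So $\Theta$ has a canonical metric on $X\setminus\partial X$, and its curvature is semipositive \cite[\S\S3--4]{HJ}.

By \cite[Theorem 1.1]{BHJ}, the logarithm of the norm of a local generator of $\Theta$ differs by a bounded function from a continuous homogeneous function of the $u_e=-\log|\tau_e|$. On a monomial test curve, \cite[Theorem 2.2]{HJ} identifies this function with the nonarchimedean N\'eron pairing on the dual graph. So it is $\mathsf E(u)$.

Let $B=\sum b_eD_e$, summed over the tail divisors. Then $\Theta'=\Theta-B+\delta\pi^*\partial S$ has a metric for which a local generator has logarithmic norm $f(u)+O(1)$. After adding a large multiple of $\partial X$, its weights are bounded above and hence plurisubharmonic across the boundary.

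Distinct monomials are orthogonal for the density $e^{2f}$. The form $\tau^k\prod d\tau_e/\tau_e$ is square-integrable exactly when $\int e^{2f(u)-2\langle k,u\rangle}du<\infty$. This holds if $\tau^k\in\Jc$. If instead $\langle k,u\rangle\le f(u)$ for some $u\neq0$, then concavity bounds the integrand from below on a tube around the ray through $u$, and the integral diverges. So $\omega_X(\partial X)\otimes\Jc$ is the sheaf of square-integrable meromorphic top forms.

Modulo classes from the base, expanding the pairing gives
\[
\Theta\equiv\sum_a\Big(\frac{|\alpha_{i_a}|^2}{2\ell'}\psi_a+\frac{(\zeta,\alpha_{i_a})}{\ell'\chi}\omega_a\Big)+\sum_q\frac{|\nu_q|^2}{2\ell'}\psi_q .
\]
The class $\psi_a-\omega_a$ is the sum of the tail divisors that contain $z_a$ and no marked point. Modulo the base, $\psi_q/N_q$ is the sum of those that contain $q$. Hence, numerically over the base,
\[
\sum_aM_a-\Theta'\equiv\sum_a\Big(\frac{\ell'\deg M-(\zeta,\alpha_{i_a})}{\ell'\chi}-\frac{|\alpha_{i_a}|^2}{2\ell'}\Big)\omega_a+\sum_q\Big(\frac{b_q}{N_q}-\frac{|\nu_q|^2}{2\ell'}\Big)\psi_q .
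\]
The coefficients of the $\omega_a$ are positive, and those of the $\psi_q$ are nonnegative. So this class is $\pi$-nef and $\pi$-big. Now apply Nadel's vanishing theorem \cite{Dem} over small Stein charts of the base. As usual, the nef and big case reduces to the ample case by Kodaira's lemma and strong openness \cite{GZ}.
\end{proof}

\section{Conformal blocks on smooth covers}

\subsection{Principal subspaces}
If $\beta$ is a weight of $\h^\gamma$ on $\Hc_\mu(\sn)$, then
\begin{equation}\label{eq:Kac}
|\beta|^2-|\mu|^2\le2\ell\sn/N,
\end{equation}
with equality exactly for the extremal weights \cite[Proposition 11.4]{Kac}.

Let $\Hc_0$ be the untwisted vacuum module. For $d\in\mathbb Z$, let $v_d\in\Hc_0$ be an extremal vector of weight $-2d\ell\rho^\vee$, and put $W_d=U(\n[t^{\pm1}])v_d$. Translation by $2d\rho^\vee$ identifies $W_d$ with $W_0$, and $e_i(t)v_d$ has a pole of order $2d$. For $d\ge0$, the subspace $U(\n[t])v_d$ is the Demazure module generated by $v_d$. It follows that $W_d\subset W_{d+1}$ for all $d$, and that $\bigcup W_d=\Hc_0$. We use two presentation theorems.
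\begin{itemize}
\item[(P1)] \cite[\S1.3]{En} The Lie algebra $\n[t^{\pm1}]$ is generated by the modes of the $e_i(z)$, with defining relations $(z-w)[e_i(z),e_j(w)]=0$ and, for $i\neq j$, $\ad e_i(z_1)\cdots\ad e_i(z_{1-a_{ij}})\,e_j(w)=0$.
\item[(P2)] \cite[Theorem 4.1]{BK} The module $W_0$ has defining relations $\n[t]v_0=0$ and $e_i(z)^{k_i+1}v_0=0$, where $k_i=2\ell/|\alpha_i|^2$.
\end{itemize}

\begin{lemma}\label{lem:local}
Let $\epsilon\le1/3$. Consider a symmetric collection of formal forms
\[
\Omega_{i_1\dots i_m}\in\C[[z_1,\dots,z_m]][(z_a-z_b)^{-1}]\,dz_1\cdots dz_m
\]
of fixed total colour. It equals $\Phi(e_{i_1}(z_1)\cdots e_{i_m}(z_m)v_0)$ for a functional $\Phi$ on $W_0$ if and only if its logarithmic order along each diagonal $A$, with $|A|\geq2$, exceeds $f_0(\beta_A)$.
\end{lemma}

\begin{proof}
For a matrix coefficient, this order is at least $\sn-1$, where $\sn$ is the least degree in which the weight $\beta=\beta_A$ occurs in $W_0$. The function $f_0$ is convex. It vanishes at $0$ and at the simple roots, and it is negative at the other positive roots. If $\sn=1$, then $\beta$ is a nonsimple positive root, so $f_0(\beta)<0$. In general $\beta$ is a sum of at most $\sn$ positive roots. So $f_0(\beta/\sn)\le0$, that is, $|\beta|^2\le2\sn(\rho,\beta)$. For $\sn\ge2$, inequality \eqref{eq:Kac} now gives
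\[
|\beta|^2-2(\rho,\beta)\le(1-1/\sn)|\beta|^2\le2\ell(\sn-1)<2\ell'(\sn-1).
\]

Conversely, expansion in $|z_1|\gg\dots\gg|z_m|$ defines a functional on words in the modes. Since $f_0(\alpha_i+\alpha_j)>-1$, the poles are simple, which gives the first relation in (P1). Since $f_0(\alpha_j+(1-a_{ij})\alpha_i)=0$, the iterated residues on the corresponding diagonal vanish, which gives the second. Regularity at $z_m=0$ gives the first relation in (P2). Finally $f_0((k_i+1)\alpha_i)=(k_i+1)\ell/\ell'\ge k_i$. So $\Omega$ vanishes when $k_i+1$ variables of colour $i$ coincide, which is the last relation.
\end{proof}

\subsection{The functional model}
At a marked point $p$, let $v_p$ be a lowest weight vector of the $\g^\gamma$-module $V_p=\Hc_{\lambda_p}(0)$, and let $\nu_p$ be its weight. From now on we take
\[
b_p=\frac N{2\ell}|\nu_p|^2+\epsilon,\qquad\zeta=\ell(\deg M)\rho^\vee .
\]
The second equation determines $\beta$.

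Fix a smooth cover, a nonempty finite set $D\subset C$ of unmarked points, and $M=\Oc(\sum_{x\in D}2d_xx)$. To a conformal block $\Psi$ we attach the forms
\begin{equation}\label{eq:Omega}
\Omega_\Psi=\Psi\Big(e_{i_1}(z_1)\cdots e_{i_m}(z_m)\bigotimes_{x\in D}v_{d_x}\otimes\bigotimes_pv_p\Big).
\end{equation}
By $\h^\Gamma$-invariance they vanish unless $\alpha_{i_1},\dots,\alpha_{i_m}$ is a colouring. Put $\mathcal W_M=H^0(X,\Fc)^G$.

\begin{proposition}\label{prop:smooth}
Let $\epsilon$ be small, depending only on $\g$, $\Gamma$ and $\ell$, and let $\epsilon\deg M>\chi+1$. Then $\Psi\mapsto\Omega_\Psi$ maps the space of conformal blocks onto $\mathcal W_M$.
\end{proposition}

\begin{proof}
The form $\Omega_\Psi$ has the required order along the diagonals by Lemma \ref{lem:local}. At $p$, its logarithmic order is at least the least degree in which $\nu_p+\bar\beta_A$ occurs in $\Hc_{\lambda_p}$. This exceeds $f_p(\beta_A)$ by \eqref{eq:Kac}. So $\Omega_\Psi\in\mathcal W_M$. We prove surjectivity in three steps.

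\emph{Step 1: raising $M$.} Let $x\in D$ and $M'=M(2x)$. Write $\Fc_M$ for the invariant direct image of $\Fc$ on the coloured symmetric product. Near a coloured divisor, it is the exterior product of a factor for the variables near $x$ and a factor for the others. By Lemma \ref{lem:local}, the completion of the first factor is dual to a weight space of $W_{d_x}$.

Let $i$ be the embedding that adds the coloured divisor $2\ell\rho^\vee\cdot x$. Writing $v_{d_x}$ as a combination of words in the modes applied to $v_{d_x+1}$ defines an iterated residue at $x$. This is a map $\Fc_{M'}\to i_*\Fc_M$, dual to the inclusion $W_{d_x}\subset W_{d_x+1}$. It is $\Oc$-linear, because the power sums of the variables act through $t\h[t]$. On completed stalks it is surjective.

To describe the kernel, translate the inclusion to $W_{-1}\subset W_0$, and put
\[
f_x(\beta)=\frac{|\beta|^2}{2\ell}-\frac{\epsilon}{2\ell\ell'}\,|\beta-2\ell\rho^\vee|^2 .
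\]
By \eqref{eq:Kac}, the only nonzero weight space of $W_0$ of weight $\beta$ and degree at most $f_x(\beta)$ is $\C v_{-1}$. Hence a functional kills $W_{-1}$ exactly when its form has logarithmic order greater than $f_x(\beta_A)$ along every collision with $x$. For small $\epsilon$ we have $f_x(\alpha_i)\ge0$, so these conditions include regularity at $x$.

The function $f_x$ has the shape \eqref{eq:f}, with $\nu_x=2\epsilon\rho^\vee$ and $f_x(0)<0$. So the kernel is the invariant direct image of the sheaf $\Fc$ obtained by treating $x$ as one more marked point. For this sheaf, the hypothesis of Proposition \ref{prop:van} reads $\epsilon\deg M>\chi+1$. Thus $H^1$ of the kernel vanishes, and $\mathcal W_{M'}\to\mathcal W_M$ is surjective. Any $\Omega\in\mathcal W_M$ therefore lifts to a compatible sequence of forms in which all $d_x$ tend to infinity.

\emph{Step 2: an $\n$-invariant functional.} By Lemma \ref{lem:local}, iterated residues along diagonals extend $\Omega$ to correlation functions of all currents $X(z)$ with $X\in\n$. These have simple poles along the diagonals, with residues given by the Lie bracket. Iterated residues at the points $x$ and $p$ then define a functional on
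\[
\bigotimes_xW_{d_x}\otimes\bigotimes_pU(\n[[t]]^{\gamma_p}).
\]
By the residue theorem it is invariant under $\n[\tC\setminus\widetilde D]^\Gamma$, where $\widetilde D$ is the preimage of $D$.

We claim that it factors through the $V_p$. As a module over $\n[[t]]^\gamma$, the space $V_p$ has defining relations of the form $Y^kv_p=0$. Here $Y=X\otimes t^j$ is a real root vector, of some weight $\alpha$, and only finitely many weights $k\alpha$ occur. Since $v_p$ is extremal, $Y^kv_p=0$ means that \eqref{eq:Kac} fails:
\[
-jk<\frac N{2\ell}\big(|\nu_p+k\alpha|^2-|\nu_p|^2\big).
\]
The left side is an integer, so for small $\epsilon$ this gives $-jk\le f_p(k\alpha)$. Inserting $Y^k$ at $p$ extracts a coefficient of logarithmic order $-jk$ along a collision with $\bar\beta_A=k\alpha$. Every such coefficient of $\Omega$ vanishes, which proves the claim.

By Step 1 we obtain a functional $\Phi$ on $\bigotimes_x\Hc_0\otimes\bigotimes_pV_p$ whose correlation functions \eqref{eq:Omega} are $\Omega$. It is invariant under $\n[\tC\setminus\widetilde D]^\Gamma$ and under $\h^\Gamma$.

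\emph{Step 3: invariance under $\g$.} The principal $\mathfrak{sl}_2$ containing $\sum e_i$ and $2\rho^\vee$ lies in $\g^\Gamma$ and acts locally finitely. As $\Phi$ is invariant under its Borel subalgebra, it is invariant under all of it. The $\mathfrak{sl}_2$-module $\g$ has no trivial summand. So $\g[\tC\setminus\widetilde D]^\Gamma$ is generated as an $\mathfrak{sl}_2$-module by its positive part $\n[\tC\setminus\widetilde D]^\Gamma$, and $\Phi$ is invariant under $\g[\tC\setminus\widetilde D]^\Gamma$.

Apply Lemma \ref{lem:PW} with $\mathbf x=D$. The map $\bigotimes V_p\to\mathcal M$ defined by $\Phi$ commutes with the regular loops. Hence it comes from a conformal block with weights $\vl$.
\end{proof}

\section{Conformal blocks on nodal covers}\label{sec:nodal}
Fix $\epsilon$ as in Proposition \ref{prop:smooth}, and assume $\V\neq0$. We now work over $S$, with $M=\omega^{6d}$, and put $E=(\pi_*\Fc)^G$.

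\begin{theorem}\label{thm:model}
For a suitable $\delta>0$ and all large $d$, there is a line bundle $\Nc$ on $S$, with $c_1(\Nc)\in R(S)$, such that $E\otimes\Nc^{-1}$ is a monomial subsheaf of $\V^\dagger(*\partial S)$.
\end{theorem}

\subsection{Paths through the nodes}
Fix $s\in S$, a branch of $\tC$ above each node $e$, and weights $\vm$. A \emph{path} $\pa$ of type $\vm$ consists, for each $e$, of a nonzero composite
\[
\Hc_{\mu_e}(\beta_{e,r},\sn_{e,r})\to\dots\to\Hc_{\mu_e}(\beta_{e,1},\sn_{e,1})\to\Hc_{\mu_e}(\beta_{e,0},\sn_{e,0}),\qquad r=r_e\ge0 .
\]
The terms are the subspaces of the indicated weight and degree, and each arrow is a mode of a specified current $e_i(t)$. A path gives a nonzero vector $w_\pa\in\bigotimes_e\Hc_{\mu_e}\otimes\Hc_{\mu_e^*}$.

Call $K=(K_e)$, with $K_e\in\h_{\mathbb R}^{\gamma_e}$, a \emph{cycle} if the values $N_eK_e$ extend to an equivariant flow with zero boundary on the dual graph of $\tC$. For lengths $u_{e,j}\ge0$ put
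\[
\varphi_\pa(u)=\min_{K\text{ a cycle}}\ \sum_{e,j}u_{e,j}\Big(\frac{N_e}{2\ell'}|\beta_{e,j}+K_e|^2-\sn_{e,j}\Big).
\]
For $\bar u$ in the simplex $\bar u_e\geq0$, $\sum\bar u_e=1$, let $\varphi_\vm(\bar u)$ be the supremum of $\varphi_\pa(u)$ over all paths of type $\vm$ and all $u$ with $\sum_ju_{e,j}=\bar u_e$. This function depends on the stratum of $s$, but not on $d$.

\begin{lemma}\label{lem:cont}
The function $\varphi_\vm$ is finite, nonnegative and continuous.
\end{lemma}

\begin{proof}
Paths of length zero in degree zero show that $\varphi_\vm\ge0$. Write $u_{e,j}=\bar u_ep_{e,j}$ with $\sum_jp_{e,j}=1$. Let $\eta_e$ and $y_e$ be the $p$-averages of $\beta_{e,j}$ and of $N_e|\beta_{e,j}|^2/2\ell'-\sn_{e,j}$. Then
\begin{equation}\label{eq:phi}
\varphi_\pa(u)=\min_K\sum_e\bar u_e\Big(y_e+\frac{N_e}{2\ell'}\big(2(\eta_e,K_e)+|K_e|^2\big)\Big).
\end{equation}
Since $\ell'>\ell$, inequality \eqref{eq:Kac} gives $y_e\le C_1-C_2|\eta_e|^2$, with constants $C_1,C_2>0$ independent of the path. So $\varphi_\vm$ is finite. For fixed $(\pa,p)$, expression \eqref{eq:phi} is continuous in $\bar u$, so $\varphi_\vm$ is lower semicontinuous.

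Let $\bar u^{(i)}\to\bar u$, and choose data $(\pa,p)$ that come within $1/i$ of the supremum at $\bar u^{(i)}$. Taking $K=0$ shows that $y_e$ and $\eta_e$ stay bounded when $\bar u_e>0$. Hence the minimizing cycles for the same data at $\bar u$ can be chosen bounded. Use these cycles in \eqref{eq:phi} at $\bar u^{(i)}$. The brackets are bounded when $\bar u_e>0$, and bounded above when $\bar u_e=0$. Thus $\limsup\varphi_\vm(\bar u^{(i)})\le\varphi_\vm(\bar u)$.
\end{proof}

\subsection{The choice of constants}
Let $\Ic_\vm$ be generated by the $\tau^a$ with $\langle a,\bar u\rangle>\varphi_\vm(\bar u)$ on the simplex. It is a nonzero, finitely generated monomial ideal. There are finitely many strata and types. So by Lemma \ref{lem:cont} we can fix $\delta>0$ such that
\begin{equation}\label{eq:delta}
\langle a,\bar u\rangle>\varphi_\vm(\bar u)+\delta\quad\text{whenever }\tau^a\in\Ic_\vm .
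\end{equation}
By compactness we can also fix finitely many \emph{distinguished} paths with the following property. For every $\vm$ and $\bar u$, one of them satisfies $\varphi_\pa(u)\ge\varphi_\vm(\bar u)-\delta$ for some $u$ over $\bar u$. Let $\sn_0$ bound $\sum_{e,j}\sn_{e,j}$ for all distinguished paths.

Let $\mathcal U\to S$ be the space of sections $\sigma$ of the very ample bundle $\omega^3$ whose divisor $D$ is reduced and avoids nodes and marked points. It is smooth and surjective over $S$, with irreducible fibres. For $(s,\sigma)\in\mathcal U$, consider the map
\begin{equation}\label{eq:inj}
\bigoplus_\vm\Vc_\vm|_s\otimes\bigotimes_e\Hc_{\mu_e}(\le\sn_0)\otimes\Hc_{\mu_e^*}(\le\sn_0)\longrightarrow\Big(\bigotimes_{x\in D}W_d\Big)^*
\end{equation}
that inserts the $v_p$ at the marked points. With $\Hc_0$ in place of $W_d$ it is injective, by Lemma \ref{lem:PW}. So it is injective for large $d$. Injectivity is an open condition on each stratum of $\mathcal U$, so one $d$ works everywhere. We fix such a $d\ge1/\epsilon$.

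\subsection{Proof of Theorem \ref{thm:model}}
\emph{The interior.} A section $\sigma$ identifies $M$ with $\Oc(2dD)$. Let $\Nc_{\mathcal U}$ be the line bundle on $\mathcal U$ spanned by $\bigotimes v_d\otimes\bigotimes v_p$. Over the smooth covers, \eqref{eq:Omega} defines a map $\V^\dagger\otimes\Nc_{\mathcal U}\to E$. It is injective on fibres by \eqref{eq:inj}, and generically surjective by Proposition \ref{prop:smooth}. Since $E$ is torsion free, it is an isomorphism.

On a fixed smooth cover, this isomorphism depends on $\sigma$ only through a scalar. Indeed, let $y=(\sigma'/\sigma)^d$. The element $\operatorname{diag}(y,y^{-1})$ of the principal $\operatorname{SL}_2$ is a product of elementary matrices with entries in $\Oc(C\setminus(D\cup D'))$. So it acts on the integrable modules and fixes every block. It multiplies the currents $e_i(z)$ by $y^2$ and carries the extremal lines for $\sigma$ to those for $\sigma'$.

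Hence $\Nc_{\mathcal U}$ descends over $S^\circ$. As the fibres of $\mathcal U$ are irreducible, the descended bundle extends to a line bundle $\Nc$ on $S$ with pullback $\Nc_{\mathcal U}$. We obtain $E\otimes\Nc^{-1}\subset\V^\dagger(*\partial S)$.

Up to torsion, the line $\C v_d$ is a power of the tangent line at $x$. So $c_1(\Nc_{\mathcal U})$ is a multiple of $\kappa_1$. Now $\mathcal U$ is open in a vector bundle over $S$. The divisorial components of its complement are the discriminant and the hyperplanes $\sigma(p)=0$. They are irreducible and come from $\Mbar_{g,n}$, where all divisor classes are tautological. Therefore $c_1(\Nc)\in R(S)$.

\emph{Expansions near the boundary.} Fix $s$ and choose $\sigma$ over the completed local ring. We will show that
\begin{equation}\label{eq:E}
\widehat E=\bigoplus_\vm\Ic_\vm\,\Vc_\vm[[\tau_e]] .
\end{equation}
A \emph{chain stratum} of $X$ over $s$ replaces each node $e$ by a chain of $r_e\ge0$ spheres, each carrying one variable. The other variables lie at general points of the original components. Translate the lifts on the chain so that they lie over the chosen node, with coordinates $t_{e,j}$ on the chosen branch. The boundary coordinates of $X$ are then given by
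\[
t_{e,j}=\tau_{e,0}\cdots\tau_{e,j-1},\qquad\tau_e=\tau_{e,0}\cdots\tau_{e,r_e}.
\]
For $\Psi\in\Vc_\vm$, the sewing formula gives, up to a unit,
\begin{equation}\label{eq:exp}
\Omega_{\widehat\Psi}=\sum_\pa\prod_{e,j}\tau_{e,j}^{\sn_{e,j}}\ \Psi\Big(\prod_ae_{i_a}(z_a)\bigotimes v_d\otimes\bigotimes v_p\otimes w_\pa\Big)\prod_{e,j}\frac{dt_{e,j}}{t_{e,j}} .
\end{equation}
Here $a$ runs over the variables off the chains, and $\pa$ over the paths with the given colours. The points of $D$ may depend regularly on the $\tau_e$.

Suppose that the term of $\pa$ is nonzero. On a component of $\tC$ with stabilizer $\Gamma_v$, the total $\h^{\Gamma_v}$-weight of the insertions must be zero. On a sphere of the chain, $\beta_{e,j-1}-\beta_{e,j}$ is the projection of the colour. Together these say that the equivariant flow with values $N_e\beta_{e,j}$ has the multidegree of $Z$ as its boundary. All other such flows differ from it by cycles. So, for $\sum u_{e,j}=1$,
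\begin{equation}\label{eq:key}
f(u)=\varphi_\pa(u)+\langle\sn(\pa),u\rangle+\delta .
\end{equation}

\emph{The inclusion $\supset$ in \eqref{eq:E}.} Since $f$ is linear in the tails, membership in $\Fc$ splits into conditions along the tail divisors and conditions on the necks. The former can be checked on smooth covers, where they hold. The latter are inequalities for monomial valuations. They can be checked on chain strata, because every stratum with only necks has a chain stratum in its closure. If $\tau^a\in\Ic_\vm$, then \eqref{eq:delta} and \eqref{eq:key} give $\langle a,\bar u\rangle+\langle\sn(\pa),u\rangle>f(u)$ for each nonzero term of \eqref{eq:exp}. So $\tau^a\widehat\Psi\in\widehat E$.

\emph{The inclusion $\subset$ in \eqref{eq:E}.} If it fails, then $\widehat E$ contains a nonzero Laurent series $\sum\tau^a\widehat\Psi_{\vm,a}$ with $\Psi_{\vm,a}=0$ whenever $\tau^a\in\Ic_\vm$. Choose a nonzero term with $\sum a_e$ minimal. As $\tau^a\notin\Ic_\vm$, there are a distinguished path $\pa$ of type $\vm$ and lengths $u$ with
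\begin{equation}\label{eq:bad}
\langle a,\bar u\rangle\le\varphi_\pa(u)+\delta .
\end{equation}

Consider the triples $(\vm',a',\pa')$ with the following properties: $\Psi_{\vm',a'}\ne0$; the path $\pa'$ has type $\vm'$ and the colours of $\pa$; its weights differ from those of $\pa$ by a cycle; and
\[
a'_e+\sn'_{e,j}\le a_e+\sn_{e,j}\quad\text{for all }e,j.
\]
For such a triple $a'_e-a_e\le\sn_{e,0}$ and $\sum(a'_e-a_e)\ge0$. Hence $\sn'_{e,j}\le\sn_0$.

Choose a componentwise minimal vector $k$ among the vectors $(a'_e+\sn'_{e,j})$, and sum $\Psi_{\vm',a'}\otimes w_{\pa'}$ over the triples that give $k$. The vectors $w_{\pa'}$ lie in different weight spaces, so the sum is nonzero. The map \eqref{eq:inj} remains injective over $\Oc_0$. So the sum has a nonzero correlation function with some simple root currents and the $v_d$.

These currents and the colours of $\pa$ define a chain stratum. The paths that contribute on it differ from $\pa$ by cycles, and \eqref{eq:key} holds for $\pa$. By the minimality of $k$, the coefficient of $\tau^k$ in the expansion of our section is the nonzero correlation function just found. But \eqref{eq:bad} and \eqref{eq:key} give $\langle k,u\rangle\le f(u)$, so $\tau^k\notin\Jc$. This contradiction proves \eqref{eq:E} and the theorem. \qed

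\part*{Part III: Arbitrary actions}

\section{Gauge transformations and the connection}
Let $\phi$ be arbitrary, and let $\phi'$ be the action by diagram automorphisms with the same image in $\operatorname{Out}(\g)$. Assume that the covers in $S$ are connected. Let $\Bbbk$ be an algebraic closure of the function field of $S$.

\begin{proposition}\label{prop:gauge}
There are weights for $\phi'$ whose bundle of covacua $\V'$ has the following properties.
\begin{enumerate}
\item[(a)] Over $\Bbbk$, there is an isomorphism $\V'\to\V$ compatible with the projective connections.
\item[(b)] $c_1(\V)-c_1(\V')\in R(S)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Work with the generic cover over $\Bbbk$, a field isomorphic to $\C$. By \cite[Lemma 3.1]{HK2}, there is a regular map $F$ from $\tC\setminus\Gamma\tilde{\mathbf p}$ to the adjoint group with
\[
F(\gamma z)=\phi(\gamma)F(z)\phi'(\gamma)^{-1}.
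\]
By \cite[Theorem 3.3]{HK2} and its proof, $\operatorname{Ad}F$ identifies the affine algebras at the marked points. Intertwiners $\mathsf T_p:\Hc_{\lambda'_p}\to\Hc_{\lambda_p}$ then induce an isomorphism $\mathsf T:\V'\to\V$ over $\Bbbk$.

Choose equivariant coordinates $t$ at the points of $\Gamma\tilde{\mathbf p}$. At $\tilde p$ we can write
\[
F=F_0\exp(X_1)\cdots\exp(X_k),
\]
where $F_0$ is a loop defined over $\C$ and the $X_j\in\n^{\pm}\otimes\Bbbk((t))$ are $\phi'$-equivariant. Indeed, the simply connected twisted loop group is generated by its unipotent subgroups \cite{St}. Its cokernel in the adjoint twisted loop group is the same finite group over $\C$ and over $\Bbbk$. We take $\mathsf T_p$ to be the product of an intertwiner for $F_0$, defined over $\C$, and the operators $\exp(X_j)$.

Let $\theta$ be a $\Gamma$-invariant derivation of the functions on $\tC\setminus\Gamma\tilde{\mathbf p}$ that extends a $\C$-derivation of $\Bbbk$. At $\tilde p$ it is the sum of the derivation of the coefficients and a vector field in $t$. The Sugawara construction lifts it to operators $T_\theta$ and $T'_\theta$ on the two modules. These induce the connections $\nabla_\theta$ and $\nabla'_\theta$. By Schur's lemma,
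\begin{equation}\label{eq:anom}
\mathsf T_p^{-1}T_\theta\mathsf T_p=T'_\theta+F^{-1}\theta(F)+\ell a_p(\theta)
\end{equation}
for a scalar $a_p(\theta)$. The global element $F^{-1}\theta(F)$ acts by zero on covacua. Hence
\[
\mathsf T^{-1}\nabla_\theta\mathsf T=\nabla'_\theta+\ell a(\theta),\qquad a=\sum_pa_p,
\]
which proves (a).

We next show that $a$ is a logarithmic derivative. The scalar $a_p(\theta)$ is the central component of the conjugate of $\theta$ in the semidirect product of the derivations and the affine algebra. For a factor $\exp(X_j)$, the conjugation is the exponential of $\ad X_j$. For $F_0$, it is the unique lift of $\operatorname{Ad}F_0$ to the central extension that is defined over $\C$. Here the intertwiner gives a lift because both Sugawara actions have the same central charge, and the lift is unique because the semidirect product of vector fields and loops is perfect.

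The twisted affine algebras embed in the untwisted one at $\tilde p$, with the central element going to $N_p$ times the central element. The lifts just described are compatible with these embeddings. So the same factorization of $F$ gives intertwiners of \emph{untwisted} level $\ell$ modules, and they satisfy \eqref{eq:anom} with $N_pa_p$ in place of $a_p$. Transport them to the $|\Gamma|/N_p$ points above $p$.

Let $\mathbb W$ be the sum, over all weights, of the spaces of untwisted covacua of the curve $\tC$ with marked points $\Gamma\tilde{\mathbf p}$. It is nonzero and finite dimensional. The untwisted intertwiners induce an \emph{automorphism} $\widetilde{\mathsf T}$ of $\mathbb W$, with
\[
\widetilde{\mathsf T}^{-1}\widetilde\nabla_\theta\widetilde{\mathsf T}=\widetilde\nabla_\theta+|\Gamma|\,\ell a(\theta).
\]
Taking traces gives $\theta(\log\det\widetilde{\mathsf T})=|\Gamma|(\dim\mathbb W)\,\ell a(\theta)$. After dividing $\mathsf T$ by a root of $\det\widetilde{\mathsf T}$, which lies in $\Bbbk$, we therefore have $\mathsf T^{-1}\nabla_\theta\mathsf T=\nabla'_\theta$.

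Let $r$ be the rank. By Proposition \ref{prop:basic}(c), a multiple of
\[
c_1(\V)-c_1(\V')-r\sum_i(\Delta_{\lambda_i}-\Delta_{\lambda_i'})\psi_i
\]
is the class of a line bundle with a flat connection on $S^\circ$. Using the chosen coordinates to trivialize the cotangent lines, a power of $\det\mathsf T$ is a horizontal section of this bundle over $\Bbbk$. Its norm is a rational horizontal section of a further power, and such a section has no zeros or poles on $S^\circ$. So the displayed class is supported on the boundary, which proves (b).
\end{proof}

\section{Proofs of Theorems \ref{thm:taut} and \ref{thm:main}}

\subsection{Proof of Theorem \ref{thm:taut}}
We argue by induction on $\dim S$, for all groups and actions at once. We may assume $\V\neq0$. After moving the lifts to one connected component of $\tC$ and replacing $\Gamma$ by its stabilizer, we may assume that the covers are connected. This changes neither the stack, nor its tautological ring, nor the bundle.

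Let $E$ be a monomial subsheaf of $\V^\dagger(*\partial S)$. By Lemma \ref{lem:dev} and the Riemann--Roch formula for the maps $\iota_k$, the class $e^{b\partial S}\ch E-\ch\V^\dagger$ is a combination of direct images under nontrivial gluing maps. The classes pushed forward are polynomials in the $x_e$ times Chern characters of conformal blocks on components of smaller dimension. By induction,
\begin{equation}\label{eq:iff}
\ch E\in R(S)\iff\ch\V\in R(S).
\end{equation}
The same holds for monomial subsheaves on the root stack $S_N\to S$ that extracts an $N$th root of each branch of $\partial S$ \cite{MO}. Indeed, $S_N$ is smooth and has the same rational Chow ring as $S$, and its normal classes are $x_e/N$.

Suppose first that $\Gamma$ acts by diagram automorphisms. For $d\geq1/\epsilon$, Proposition \ref{prop:van} gives $(\pi_*\Fc)^G=(R\pi_*\Fc)^G$. The Chern character of this sheaf is tautological, by Proposition \ref{prop:push} applied to the stabilizers of the colourings. Theorem \ref{thm:model} and \eqref{eq:iff} now give $\ch\V\in R(S)$.

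For an arbitrary action, take $\V'$ as in Proposition \ref{prop:gauge}. Choose $N$ to be a common denominator of all the $\Delta_\mu$ for both actions. By Proposition \ref{prop:basic}(c), the projective connection on $\V^\dagger$ is regular singular, with trivial local monodromy on $S_N$. Let $\mathcal E$ be its canonical extension to $S_N$, normalized by a boundary twist so that it has the local frames $\prod\tau_e^{N_e\Delta_{\mu_e}}\widehat\Psi$. Then $\mathcal E$ is monomial, and $\mathbb P(\mathcal E)$ is flat on all of $S_N$. Define $\mathcal E'$ in the same way.

By Proposition \ref{prop:gauge}(a), the flat bundle of isomorphisms from $\mathbb P(\mathcal E')$ to $\mathbb P(\mathcal E)$ has a leaf of finite degree. So on a finite \'etale cover of $S_N$, the bundles $\mathcal E$ and $\mathcal E'$ differ by a line bundle. Pullback to this cover is injective on Chow groups, and hence
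\[
\ch\mathcal E=\ch\mathcal E'\cdot\exp\big((c_1(\mathcal E)-c_1(\mathcal E'))/\operatorname{rank}\V\big).
\]
The first factor is tautological by the case already proved and \eqref{eq:iff}. The second is tautological by Proposition \ref{prop:gauge}(b). A last application of \eqref{eq:iff} finishes the proof. \qed

\subsection{Proof of Theorem \ref{thm:main}}
The classes $\ch\V_{\vl,\Gamma}$ are tautological by Theorem \ref{thm:taut}. They satisfy (V1) by Proposition \ref{prop:basic}(a). They satisfy (V2) by Proposition \ref{prop:basic}(c), since a flat bundle has trivial rational Chern classes in cohomology. So they form a Verlinde system, and Theorem \ref{thm:unique} gives \eqref{eq:main}. \qed

\appendix
\section{Test classes on moduli stacks of curves}

\begin{lemma}\label{lem:test}
Fix $k,n\ge1$, and let $h$ be sufficiently large. Let $P$ be a nonzero homogeneous polynomial of degree $i\le k$ in $\kappa_1,\dots,\kappa_k,\psi_1,\dots,\psi_n$. Then there is a class $\theta\in\CH^*(\Mbar_{h,n})$ that pulls back to zero on the normalization of the boundary and satisfies $\int\theta P\ne0$.
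\end{lemma}

\begin{proof}
Let $\eta=c_h(\mathbb E)c_{h-1}(\mathbb E)$, where $\mathbb E$ is the Hodge bundle. This class vanishes on all boundary divisors except those with a rational tail. Faber's formula \cite{GeP,BS} states that, for positive $a_j$ with $\sum a_j=h-2+N$,
\[
\int_{\Mbar_{h,N}}\eta\,\psi_1^{a_1}\cdots\psi_N^{a_N}=C_h\frac{(2h-3+N)!}{\prod_j(2a_j-1)!!},\qquad C_h\ne0 .
\]
A monomial $K$ in the $\kappa$ classes is a combination of direct images of $\psi$ monomials. So, in the correct total degree, $\int\eta K\prod\psi_j^{a_j}=C(h,N,K)/\prod(2a_j-1)!!$, with $C(h,N,1)\ne0$.

Take $N=n+k+1$. For positive $a_j$ with sum $h-2+N-i$, let $\theta_a$ be the direct image of $\eta\prod\psi_j^{a_j}$ on $\Mbar_{h,n}$. The product of the $\psi_j$ vanishes on rational tails for reasons of dimension, so $\theta_a$ vanishes on the boundary. Modulo boundary classes, $P$ pulls back to
\[
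P\Big(\kappa_s-\sum_{j>n}\psi_j^s;\ \psi_1,\dots,\psi_n\Big)=\sum_{b,K}p_{b,K}\,\psi^bK .
\]
The first $k$ power sums in $k$ variables are algebraically independent. So $p_{b^0,1}\ne0$ for some exponent $b^0$ of degree $i$ with $b^0_N=0$. We have
\[
\prod_j(2a_j-1)!!\int\theta_aP=\sum_{b,K}p_{b,K}\,C(h,N,K)\prod_j\prod_{s=1}^{b_j}\frac1{2a_j+2s-1}.
\]

Regard the right side as a rational function of $a_1,\dots,a_{N-1}$. Take its residues at $a_j=\frac12-b^0_j$ for the indices with $b^0_j>0$. There are fewer than $N-1$ such indices, so $a_N$ remains generic. Only terms with $b\ge b^0$ contribute, that is, only the term $(b^0,1)$. Hence the function is nonzero. Its numerator has degree bounded in terms of $n$ and $k$. So it is nonzero at some positive integers $a_1,\dots,a_{N-1}$ bounded in terms of $n$ and $k$. For large $h$, the remaining exponent $a_N$ is positive as well.
\end{proof}

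\section{A degree computed with the formula}
Take $\g=\mathfrak{sl}_2$, $\ell=1$, and the Klein four-group $\Gamma=\{1,a,b,ab\}\subset\operatorname{PGL}_2$, which preserves no Borel subalgebra. For $\gamma\ne1$ there are two weights, both with $\Delta=1/16$. They are interchanged by the elements outside $\langle\gamma\rangle$. The two untwisted weights have $\Delta=0$ and $\Delta=1/4$.

Let $g=0$, with monodromies $(a,a,b,b)$, and choose weights for which $\V$ is a line bundle. A component $S$ is a projective line without stabilizers, of degree two over $\Mbar_{0,4}$. It has two boundary points with $N=2$ and two with $N=1$. At one of the latter, $\tilde p_1$ and $\tilde p_2$ lie on the same irreducible component of $\tC$, and at the other they do not. So each untwisted weight occurs at exactly one of these two points. Formula \eqref{eq:main} gives
\[
\deg\V=4\cdot2\cdot\tfrac1{16}-2\cdot2\cdot\tfrac1{16}-\big(0+\tfrac14\big)=0 .
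\]
The fractional terms add up to an integer, as they must.

\end{document}
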